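\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\sA}{\mathsf A}
\newcommand{\sT}{\mathsf T}
\newcommand{\sR}{\mathsf R}

\begin{document}

\title{\bf Complete Asymptotic Expansions of Moments\\ for Random Young Tableaux}
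\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baik, Deift and Rains proved that the joint moments of the first $k$ scaled
rows of a Plancherel distributed Young diagram of size $N$ converge. We show
that these moments, and the joint probabilities themselves, have complete
asymptotic expansions in powers of $N^{-1/3}$. We compute the first
correction, and we determine the exact rate at which test functions may grow
in each tail. For a single row, every correction term is a differential
operator with rational polynomial coefficients applied to the limit law, and
the operator is the same for all rows. For the first row this proves a
conjecture of Bornemann.
\end{abstract}

\section{Introduction}\label{sec-intro}

In \cite{BDR}, Baik, Deift and Rains studied the longest rows of a random
Young diagram $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ with $N$ boxes. The
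diagram is drawn from the Plancherel measure $\PP_N(\lambda)=d_\lambda^2/N!$,
where $d_\lambda$ counts the standard tableaux of shape $\lambda$. Let
$\fa_1>\fa_2>\cdots$ be the points of the determinantal process with the Airy
kernel
\begin{equation}
 K(x,y)=\frac{\Ai(x)\Ai'(y)-\Ai'(x)\Ai(y)}{x-y}
 =\int_0^\infty\Ai(x+u)\Ai(y+u)\,du ,
\end{equation}
and let $F^{(k)}$ be the distribution function of $\fa_k$ \cite{TW}. The
variables $\xi_j=N^{-1/6}(\lambda_j-2\sqrt N)$ were known to converge jointly
in distribution to the $\fa_j$ \cite{BDJ,BDJ2,Ok,BOO,Jo}. Theorem 3.1 of
\cite{BDR} asserts that
\begin{equation}\label{e-BDR}
 \lim_{N\to\infty}\E_N\bigl(\xi_1^{b_1}\cdots\xi_k^{b_k}\bigr)
 =\E\bigl(\fa_1^{b_1}\cdots\fa_k^{b_k}\bigr)
\end{equation}
for all integers $b_j\ge0$. The proof combines an identity between two
Fredholm determinants (see also \cite{Bot}) with a Riemann--Hilbert estimate
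of the lower tail. A simpler derivation of the tail estimate was later given
by Widom \cite{Wi}. The aim of this paper is to replace the limit
\eqref{e-BDR} by an expansion to all orders.

The finer results of which we are aware concern the first row. Baik and
Jenkins \cite{BJ} found the first correction to the Poissonized law of
$\lambda_1$. At fixed $N$, de-Poissonization by monotonicity then leaves an
error $O(N^{-1/6}\sqrt{\log N})$, whereas Forrester and Mays \cite{FM}
conjectured a correction of order $N^{-1/3}$. Bornemann \cite{Bo1} obtained
the expansion
\begin{equation}\label{e-Bo}
 \PP_N(\lambda_1\le n)\sim F^{(1)}(s)+\sum_{m\ge1}F^{(1)}_m(s)N^{-m/3},
 \qquad s=N^{-1/6}(n-2\sqrt N)\ \text{bounded},
\end{equation}
under a ``tameness hypothesis'' on the complex zeros of the Poissonized
distribution function. (The Poissonized expansion itself is unconditional;
see also \cite{YZ}.) Under a further hypothesis on the tails he expanded the
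mean and the variance. He also found that each of the first ten functions
$F^{(1)}_m$ is a linear combination of derivatives of $F^{(1)}$ with rational
polynomial coefficients, and conjectured that this holds for every $m$. The
same structure, with coefficients that do not depend on the index of the
eigenvalue, appears in his work \cite{Bo2} on the Gaussian and Laguerre
ensembles. For more general unitary ensembles, \cite{LMZ} gives expansions to
all orders and the derivative form of the first correction. Recently Xia
\cite{Xi}, in proving that the law of $\lambda_1$ is log-concave for large
$N$, de-Poissonized without the tameness hypothesis. He uses a bound that
comes from the unitary group integral for the law of $\lambda_1$, and for
$k=1$ that bound could replace Lemma \ref{lem-char} below.

Throughout the paper $k$ is fixed, and
\begin{equation}
 h=N^{-1/6},\qquad X_j=h\bigl(\lambda_j-j+\tfrac12-2\sqrt N\bigr),\qquad
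 X=(X_1,\dots,X_k),\qquad \fa=(\fa_1,\dots,\fa_k).
\end{equation}
We prove the following statements, none of which is conditional.
\begin{enumerate}
\item[(R1)] For every polynomial $g$, and for a large class of smooth
functions, $\E_N\,g(X)$ has a complete expansion in powers of $N^{-1/3}$
(Theorem \ref{thm-mom}). It begins
\begin{equation}\label{e-first}
 \E_N\,g(X)=\E\,g(\fa)+N^{-1/3}\,\E\Bigl[\frac1{60}\sum_{j=1}^k
 \fa_j^2\,\partial_jg(\fa)
 -\frac{67}{120}\sum_{i,j=1}^k\partial_i\partial_jg(\fa)\Bigr]+O(N^{-2/3}).
\end{equation}
Since $\xi_j=X_j+(j-\frac12)h$, the moments in \eqref{e-BDR} have complete
expansions in powers of $N^{-1/6}$.
\item[(R2)] The function $g$ may grow like $\exp(\kappa|x|^3/12)$ at $-\infty$
and like $\exp(\frac65\kappa x^{6/5}\log x)$ at $+\infty$ for any $\kappa<1$,
and in neither tail can one take $\kappa>1$ (Theorem \ref{thm-mom}). In
particular, the cubic lower tail bound conjectured in
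\cite[Remark 4.4]{BDR} holds for every row. For the first row, the constant
$1/12$ is known from the moderate deviation theorem of \cite{LMR}.
\item[(R3)] The joint probabilities of $(\lambda_1,\dots,\lambda_k)$ satisfy
a local limit theorem to all orders. The error is uniform and decays at the
rates in (R2) (Theorem \ref{thm-loc}).
\item[(R4)] For every row, the $m$th correction to the distribution function
is $L_mF^{(k)}$, where $L_m\in\Q[s,\partial_s]$ has order at most $2m$ and
does not depend on $k$ (Theorem \ref{thm-lin}). The case $k=1$ is Bornemann's
conjecture. One consequence is that, for every $k$,
\begin{equation}\label{e-mean}
 \E_N\lambda_k=2\sqrt N+N^{1/6}\,\E\fa_k+k-\frac12
 +\frac{\E\fa_k^2}{60}N^{-1/6}
 +\Bigl(\frac{89}{350}-\frac{\E\fa_k^3}{1400}\Bigr)N^{-1/2}+O(N^{-5/6}).
\end{equation}
\end{enumerate}
The tameness hypothesis is avoided here, and we do not decide whether it is
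true.

Section \ref{sec-iden} expresses the Poissonized probabilities as Fredholm
determinants on $L^2(0,\infty)$. In Section \ref{sec-mom} we state the moment
theorem and the local theorem, and deduce the first from the second. The
local theorem is proved in the remaining sections. It needs the tail
estimates of Section \ref{sec-tail}, the expansion of the determinants in
Section \ref{sec-det}, and the de-Poissonization in Section \ref{sec-depois}.
In Section \ref{sec-corr} we identify the correction terms and prove (R4).
The letters $C,c$ denote positive constants that may depend on fixed
parameters such as $k$, $\kappa$ and the order of an expansion, and
$\|\cdot\|_1$ is the trace norm.

\section{Fredholm determinant identities}\label{sec-iden}

Let $\PP^t=\sum_{N\ge0}e^{-t^2}\frac{t^{2N}}{N!}\PP_N$ be the Poissonized
Plancherel measure. The probability of any event is an entire function of
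$t$. Write $J_m=J_m(2t)$ for the Bessel functions, so that
$e^{t(z-1/z)}=\sum_mJ_mz^m$. It is proved in \cite{BOO,Jo} that for $t>0$ the
set $\{\lambda_j-j\}$ is a determinantal process on $\Z$ with kernel
\begin{equation}\label{e-S}
 S(a,b)=\sum_{r\ge1}J_{a+r}J_{b+r}.
\end{equation}
Put $v_a=(J_{a+1+i})_{i\ge0}$, and let $v\otimes v$ denote the matrix
$(v_iv_j)$. By the rule $\det(1+AB)=\det(1+BA)$, for a bounded function $f$
that vanishes near $-\infty$ we have
\begin{equation}\label{e-gen}
 \E^t\prod_j\bigl(1+f(\lambda_j-j)\bigr)
 =\det\Bigl(1+\sum_af(a)\,v_a\otimes v_a\Bigr).
\end{equation}
For $n\in\Z$ define
\begin{equation}
 H_n=(J_{n+i+j+1})_{i,j\ge0},\qquad T_n=H_n^2=\sum_{a\ge n}v_a\otimes v_a .
\end{equation}
These are entire functions of $t$ with values in the trace class. For real
$t$, $H_n$ is a real Hankel matrix with a symbol of modulus one, so
$0\le T_{n+1}\le T_n\le1$. For trace class operators $T,E_1,\dots,E_r$ set
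\begin{equation}
 \Delta(T;E_1,\dots,E_r)=\frac{\partial^r}{\partial\gamma_1\cdots\partial\gamma_r}
 \Big|_{\gamma=0}\det\Bigl(1-T+\sum_i\gamma_iE_i\Bigr).
\end{equation}
This is multilinear in the $E_i$. If $E^{\times l}$ stands for $l$ copies of
$E$, Taylor's formula reads
\begin{equation}\label{e-taylor}
 \Delta(T-E;E_1,\dots,E_r)=\sum_{l\ge0}\frac1{l!}\,
 \Delta(T;E_1,\dots,E_r,E^{\times l}).
\end{equation}

\begin{lem}\label{lem-form}
For all complex $t$ and all integers $n$ and $n_1>\dots>n_k$,
\begin{align}
 \PP^t(\lambda_k-k<n)&=\sum_{r=0}^{k-1}\frac1{r!}\Delta(T_n;T_n^{\times r}),
 \label{e-cdf}\\
 \PP^t(\lambda_j-j=n_j,\ j\le k)&=\Delta\bigl(\tfrac12(T_{n_k}+T_{n_k+1});\,
 T_{n_1}-T_{n_1+1},\dots,T_{n_k}-T_{n_k+1}\bigr).\label{e-mass}
\end{align}
The right side of \eqref{e-mass} vanishes if two of the $n_j$ are equal.
\end{lem}

\begin{proof}
It suffices to take $t>0$. With $f=(\gamma-1)1_{[n,\infty)}$, \eqref{e-gen} is
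the generating function of the number of points in $[n,\infty)$. This gives
\eqref{e-cdf}. With $f=-1_{[n_k,\infty)}+\sum_j\gamma_j1_{\{n_j\}}$,
\eqref{e-gen} is affine in each $\gamma_j$, and the coefficient of
$\gamma_1\cdots\gamma_k$ is the left side of \eqref{e-mass}. We compute this
coefficient as the mixed derivative at $(0,\dots,0,\frac12)$. The last
statement holds because a determinant is affine along any direction of rank
one.
\end{proof}

If $0\le T\le1$ is trace class with eigenvalues $\mu_1\ge\mu_2\ge\cdots$, let
$\Pi_r(T)=\prod_{j>r}(1-\mu_j)$. This quantity is at most $1$, decreases as
$T$ increases, and is continuous in trace norm.

\begin{lem}\label{lem-Delta}
If $0\le T\le1$, then
$|\Delta(T;E_1,\dots,E_r)|\le\Pi_r(T)\prod_i\|E_i\|_1$.
\end{lem}

\begin{proof}
By continuity we may assume $\mu_1<1$. By the singular value decomposition we
may assume $E_i=\langle\,\cdot\,,u_i'\rangle u_i$ with unit vectors
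$u_i,u'_i$. Then
$\Delta=\det(1-T)\det\bigl(\langle(1-T)^{-1}u_i,u'_j\rangle\bigr)_{i,j\le r}$.
The second factor is bounded by the norm of the $r$th exterior power of
$(1-T)^{-1}$, which is $\prod_{j\le r}(1-\mu_j)^{-1}$.
\end{proof}

Next we move the operators from the integers to the half-line. The tool is
the classical equivalence of Hankel matrices and Hankel integral operators
under the Cayley transform \cite[Chapter 1]{Pe}, taken at the scale $h$.
Define $\sigma$ and $s$ by
\begin{equation}\label{e-scale}
 t=h^{-3}+\sigma h^{-1},\qquad n=2h^{-3}+sh^{-1}.
\end{equation}
For $\re w>0$ let $\sR_w$ be the operator on $L^2(0,\infty)$ with kernel
$e^{-w(u+u')}$, so that $\|\sR_w\|_1=1/(2\re w)$. Let $\Gamma_h$ be the curve
$w=\frac2h\tanh\frac{h\zeta}2$, where $\zeta=1+iy$ and $|y|\le\pi/h$.

\begin{prop}\label{prop-cayley}
There is a unitary map $U:\ell^2\to L^2(0,\infty)$, depending only on $h$,
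such that
\begin{equation}\label{e-cayley}
 UH_nU^{-1}=\frac1{2\pi i}\int_{\Gamma_h}e^{\Phi}\,\sR_w\,dw,\qquad
 \Phi=2h^{-3}(\sinh h\zeta-h\zeta)+2\sigma h^{-1}\sinh h\zeta-s\zeta .
\end{equation}
For $|hw|<2$ we have $\Phi=w^3/3-sw+\Psi$, where
\begin{equation}\label{e-Psi}
 \Psi=\sum_{j\ge1}\Bigl(\frac h2\Bigr)^{2j}
 \Bigl(\frac{j+1}{2j+3}w^{2j+3}-\frac s{2j+1}w^{2j+1}\Bigr)
 +2\sigma\sum_{j\ge0}\Bigl(\frac h2\Bigr)^{2j}w^{2j+1}.
\end{equation}
\end{prop}

\begin{proof}
For $|z|>1$ let $e_z=(z^{-i-1})_{i\ge0}$. Then
\[
 H_n=\frac1{2\pi i}\oint_{|z|=e^h}e^{t(z-1/z)}z^{-n}\,e_z\otimes e_z\,dz .
\]
Substitute $z=e^{h\zeta}=(1+hw/2)/(1-hw/2)$, so that the scalar factor becomes
$e^\Phi$. Since
\[
 \langle e_z,e_{z'}\rangle=\frac1{z\bar z'-1}
 =\frac{(1-hw/2)(1-h\bar w'/2)}{h(w+\bar w')},
\]
the map $e_z\mapsto h^{-1/2}(1-hw/2)e^{-wu}$ preserves inner products. Both
families span dense subspaces, so the map extends to a unitary $U$, which
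commutes with complex conjugation. As $dz=h(1-hw/2)^{-2}dw$, we get
$U(e_z\otimes e_z)U^{-1}dz=\sR_w\,dw$. Formula \eqref{e-Psi} follows from
$h^{-1}\sinh h\zeta=w/(1-h^2w^2/4)$ and
$\zeta=\frac2h\operatorname{artanh}\frac{hw}2$.
\end{proof}

\section{Expansion of moments}\label{sec-mom}

Let $I_-(s)=|s|^3/12$ for $s\le0$ and $I_+(s)=\frac65s^{6/5}\log s$ for
$s\ge1$, both functions being zero elsewhere. On the chamber
$\cC=\{x\in\R^k:x_1\ge\dots\ge x_k\}$ put
\begin{equation}
 I(x)=I_-(x_k)+\sum_{j=1}^kI_+(x_j),
\end{equation}
and for a real number $s$ put $I(s)=I_-(s)+I_+(s)$.

\begin{thm}\label{thm-mom}
Fix $k\ge1$.
\begin{enumerate}
\item[(i)] Let $0<\kappa<1$. Let $g$ be a smooth function on $\R^k$ such that
$g$ and each of its derivatives is $O(e^{\kappa I})$ on $\cC$. Then there are
numbers $c_m(g)$ such that, for every $M$,
\begin{equation}
 \E_N\,g(X)=\sum_{m=0}^{M-1}c_m(g)N^{-m/3}+O(N^{-M/3}).
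\end{equation}
The first two terms are those in \eqref{e-first}.
\item[(ii)] If $0<\kappa<1$, and $g$ is continuous and $O(e^{\kappa I})$ on
$\cC$, then $\E_N\,g(X)\to\E\,g(\fa)$.
\item[(iii)] If $\kappa>1$, then $\E_N\,e^{\kappa I_-(X_k)}\to\infty$ and
$\E_N\,e^{\kappa I_+(X_1)}\to\infty$.
\end{enumerate}
\end{thm}

\begin{rem}
Remark 3.2 of \cite{BDR} (arXiv version) states convergence for test functions
of growth $\exp(c|x|^{3/2-\epsilon})$. On the left this is far from the
threshold. On the right it needs to be corrected: by (iii),
$\E_N\exp(|\xi_1|^\alpha)\to\infty$ for $6/5<\alpha<3/2$, although
$\E\exp(|\fa_1|^\alpha)$ is finite. This does not affect \eqref{e-BDR}.
\end{rem}

We deduce the theorem from a local statement. Let $\Lambda_N$ be the set of
$x$ with $x_j=h(n_j+\frac12-2\sqrt N)$ for some integers $n_1>\dots>n_k$. Call
a smooth function on $\cC$, or on $\R$, \emph{$I$-decaying} if it and each of
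its derivatives is $O(e^{-\kappa I})$ for every $\kappa<1$. In any number of
variables, write
\begin{equation}
 \cD f=\sum_j\partial_jf,\qquad \cV f=\sum_j\partial_j(x_j^2f).
\end{equation}

\begin{thm}\label{thm-loc}
Fix $k\ge1$. There are $I$-decaying functions $f_m$ $(m\ge0)$ on $\cC$ and
$F^{(k)}_m$ $(m\ge1)$ on $\R$ such that the following hold for all $M\ge1$
and $0<\kappa<1$.
\begin{enumerate}
\item[(a)] Uniformly in $N$ and in $s=h(n-2\sqrt N)$, $n\in\Z$,
\begin{equation}\label{e-loc-a}
 \PP_N(X_k<s)=F^{(k)}(s)+\sum_{m=1}^{M-1}h^{2m}F^{(k)}_m(s)
 +O\bigl(h^{2M}e^{-\kappa I(s)}\bigr).
\end{equation}
The derivative of $F^{(k)}$ is $I$-decaying.
\item[(b)] Uniformly in $N$ and in $x\in\Lambda_N$,
\begin{equation}\label{e-loc-b}
 h^{-k}\,\PP_N(X=x)=\sum_{m=0}^{M-1}h^{2m}f_m(x)
 +O\bigl(h^{2M}e^{-\kappa I(x)}\bigr).
\end{equation}
Every $f_m$ vanishes on $\partial\cC$.
\item[(c)] The function $f_0$ is the density of $\fa$, its gradient vanishes
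on $\partial\cC$, and
\begin{equation}\label{e-f1}
 f_1=-\frac{67}{120}\cD^2f_0-\frac1{60}\cV f_0 .
\end{equation}
\end{enumerate}
\end{thm}

Since $\xi_k\ge X_k$, part (a) gives $\PP_N(\xi_k<-y)\le Ce^{-cy^3}$ for all
$N$, all $y>0$ and any $c<1/12$. This implies the bound conjectured in
\cite[Remark 4.4]{BDR}.

\begin{proof}[Proof of Theorem \ref{thm-mom}]
Apply \eqref{e-loc-b} with some $\kappa'\in(\kappa,1)$. On $\cC$ we have
$I(x)\ge\max_j|x_j|-C$, so $h^k\sum_{\Lambda_N}e^{-(\kappa'-\kappa)I}$ is
bounded. Hence
\begin{equation}\label{e-riemann}
 \E_N\,g(X)=\sum_{m<M}h^{2m}\,h^k\sum_{x\in\Lambda_N}g(x)f_m(x)+O(h^{2M}).
\end{equation}
For $M=1$ the right side is a Riemann sum for $\int_\cC gf_0$, up to $O(h^2)$.
This proves (ii).

For (i), use the coordinates $u_j=x_j-x_{j+1}$ $(j<k)$ and $u_k=x_k$. In these
coordinates $\Lambda_N$ is the product of $\{h,2h,\dots\}^{k-1}$ and a
translate of $h\Z$. The function $\phi=gf_m$ and all its derivatives decay
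exponentially, and $\phi=0$ when $u_j=0$ for some $j<k$. So the inner sum in
\eqref{e-riemann}, with its factor $h^k$, is exactly the product trapezoidal
rule for $\phi$. We apply the Euler--Maclaurin formula in one variable at a
time. In $u_k$ the rule equals the integral up to an error smaller than any
power of $h$. In each other variable it has the expansion
\[
 \int_0^\infty\phi\,du_j-\sum_{i\ge1}\frac{B_{2i}}{(2i)!}\,h^{2i}\,
 \partial_{u_j}^{2i-1}\phi\big|_{u_j=0},
\]
where the $B_{2i}$ are the Bernoulli numbers. This gives an expansion in
powers of $h^2=N^{-1/3}$. For $m=0$ the terms with $i=1$ vanish by
Theorem \ref{thm-loc}(c). Thus $c_0=\int_\cC gf_0$ and $c_1=\int_\cC gf_1$. We
insert \eqref{e-f1} and integrate by parts. There are no boundary terms,
because $f_0$ and its gradient vanish on $\partial\cC$. The result is
\eqref{e-first}.

For (iii), recall that $\log F^{(1)}(s)\sim-|s|^3/12$ as $s\to-\infty$
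\cite{TW,BBD}. Since $F^{(k)}\ge F^{(1)}$, we have
$\E\,e^{\kappa I_-(\fa_k)}=\infty$, and the first claim follows from Fatou's
lemma. The diagram with a single row has probability $1/N!\ge e^{-N\log N}$,
and for this diagram $I_+(X_1)\sim N\log N$. This gives the second claim.
\end{proof}

\section{Tail estimates}\label{sec-tail}

In this section $t=\sqrt N$, so that $\sigma=0$ and $s=h(n-2t)$ in
\eqref{e-scale}. Since we shall have expansions to all orders, we can afford
to lose a power of $N$ in the tails.

\begin{prop}\label{prop-tail}
For $\kappa<1$, $x\in\Lambda_N$ and $n\in\Z$,
\begin{equation}
 \PP_N(X=x)\le CN^{k+1}e^{-\kappa I(x)},\qquad
 \bigl|\PP_N(X_k<s)-1_{s>0}\bigr|\le CN^{k+1}e^{-\kappa I(s)}.
\end{equation}
\end{prop}

This rests on two estimates for the operators $T_n$.

\begin{lem}\label{lem-up}
If $\kappa<1$ and $-k\le n\le N$, then $\tr T_n\le CNe^{-\kappa I_+(s)}$.
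\end{lem}

\begin{prop}\label{prop-low}
Fix $r\ge0$. If $0\le n\le2t$, then
$\Pi_r(T_n)\le C\exp\bigl(-\frac1{12}|s|^3+C|s|^{3/2}\bigr)$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop-tail}]
By Stirling's formula, $\PP_N\le C\sqrt N\,\PP^t$. In the first estimate we
may assume $-k\le n_k$ and $n_1\le N$, since otherwise the probability is
zero. By \eqref{e-mass} and Lemma \ref{lem-Delta},
\[
 \PP^t(\lambda_j-j=n_j,\ j\le k)\le
 \Pi_k\bigl(T_{\max(n_k+1,0)}\bigr)\prod_{j=1}^k\tr T_{n_j}.
\]
Now apply Lemma \ref{lem-up} and Proposition \ref{prop-low}. A bounded shift
of the argument changes $I_\pm$ by at most $\epsilon I_\pm+C_\epsilon$, for
any $\epsilon>0$, so the estimate follows. In the second estimate we may
assume $-k\le n\le N$. For $s\le0$ we argue in the same way from
\eqref{e-cdf}. For $s>0$ we use $\PP^t(\lambda_k-k\ge n)\le\tr T_n$, which
holds because $\tr T_n$ is the mean number of points in $[n,\infty)$.
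\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-up}]
We have $\tr T_n=\sum_{r\ge1}rJ_{n+r}^2$. The identities $\sum J_m^2=1$ and
$\sum m^2J_m^2=2t^2$ give $\tr T_n\le k+\sqrt2\,t$, which settles the case
$s\le1$. Let $s>1$. For $\rho>0$, Cauchy's estimate gives
$|J_m|\le e^{2t\sinh\rho-m\rho}$, and therefore
\[
 \tr T_n\le\rho^{-2}\exp(4t\sinh\rho-2n\rho).
\]
If $n\le10t$, take $\rho=h\sqrt s/3\le1$. Then $\rho^{-2}\le9N$, and the
exponent is at most $t\rho^3-2\rho s/h\le-s^{3/2}/2\le C-I_+(s)$.

If $10t\le n\le N$, take $e^\rho=n/t$. The exponent is then at most
$-2n\log(n/(et))$. On the other hand, $s\le hn$ gives
$I_+(s)\le n(n/N)^{1/5}\log N$. For $n\le N/\log^5N$ this is at most
$n\le2n\log(n/(et))$. For larger $n$ it is at most $n\log N$, while
$2\log(n/(et))=(1-o(1))\log N$.
\end{proof}

Since $\Pi_r(T)\le(1-\mu_1)^{-r}\det(1-T)$, Proposition \ref{prop-low}
follows from the next two lemmas. In both of them $0\le n\le2t$, and we write
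$d=2t-n=|s|t^{1/3}$.

\begin{lem}
$\det(1-T_n)\le e^{-|s|^3/12}$.
\end{lem}

\begin{proof}
We may assume $d>0$. Let $D_n(e^W)$ be the $n\times n$ Toeplitz determinant of
the weight $e^{W(\phi)}$ on the circle, with $D_0=1$. It increases with $W$.
Gessel's formula \cite{Ge} states that
$\det(1-T_n)=\PP^t(\lambda_1\le n)=e^{-t^2}D_n(e^{-2t\cos\phi})$. If $W$ is
real and $C^1$, with Fourier coefficients $W_j$, then $e^{-nW_0}D_n(e^W)$ is
nondecreasing in $n$, and by the strong Szeg\H o theorem its limit is
$\exp\sum_{j\ge1}j|W_j|^2$ (see \cite[Chapters 2 and 6]{Si}). We take
$W=-2t\cos\phi+u$ with $u\ge0$ even and $C^1$, and obtain
\begin{equation}\label{e-var}
 \log\det(1-T_n)\le\frac1{2\pi}\int_{-\pi}^\pi(n-2t\cos\phi)\,u(\phi)\,d\phi
 +\sum_{j\ge1}ju_j^2 .
\end{equation}
Let $b=\sqrt{2d/t}\le2$. Choose $u=\alpha(1-\phi^2/b^2)^{3/2}$ for
$|\phi|\le b$, and $u=0$ elsewhere. Since $n-2t\cos\phi\le t\phi^2-d$, the
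first term in \eqref{e-var} is at most
$\frac{\alpha b}{2\pi}\bigl(\frac{\pi tb^2}{16}-\frac{3\pi d}8\bigr)
=-\alpha bd/8$. The second term is
\[
 -\frac1{4\pi^2}\iint\log\Bigl|2\sin\frac{\phi_1-\phi_2}2\Bigr|\,
 du(\phi_1)\,du(\phi_2).
\]
Write $\log|2\sin(\phi/2)|=\log|\phi|+\ell(\phi)$. The function $\ell$ is
smooth on $[-4,4]$, and $\ell''\le0$ there. After two integrations by parts,
its contribution is
$\frac1{4\pi^2}\iint\ell''(\phi_1-\phi_2)u(\phi_1)u(\phi_2)\,d\phi_1d\phi_2\le0$.
For the other part put $\phi=b\cos\omega$, $0\le\omega\le\pi$, and use
\[
 du=\frac{3\alpha}4(\cos\omega-\cos3\omega)\,d\omega,\qquad
 -\log|\cos\omega_1-\cos\omega_2|
 =\log2+\sum_{j\ge1}\frac2j\cos j\omega_1\cos j\omega_2 .
\]
Its contribution is
$\frac1{4\pi^2}(2+\frac23)(\frac{3\pi\alpha}8)^2=\frac{3\alpha^2}{32}$. With
$\alpha=2bd/3$, the right side of \eqref{e-var} is therefore at most
$-b^2d^2/24=-d^3/(12t)=-|s|^3/12$.
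\end{proof}

\begin{lem}
The largest eigenvalue of $T_n$ satisfies
$1-\mu_1\ge c\exp(-C|s|^{3/2})$.
\end{lem}

\begin{proof}
The argument is a quantitative form of the factorization behind the
Devinatz--Widom invertibility criterion \cite[Chapter 3]{Pe}. For a function
$\chi$ on the unit circle, let $\mathcal T(\chi)=(\chi_{i-j})_{i,j\ge0}$ and
$\mathcal H(\chi)=(\chi_{-1-i-j})_{i,j\ge0}$. If $|\chi|=1$, then
$\mathcal T^*\mathcal T+\mathcal H^*\mathcal H=1$. For
$\chi=z^ne^{-t(z-1/z)}$ we have $\mathcal H(\chi)=H_n$, and so
$1-\mu_1=\inf_{\|f\|=1}\|\mathcal T(\chi)f\|^2$.

Let $g$ be analytic on the closed unit disc with real Taylor coefficients, and
put $\psi=\chi e^{g(z)-g(1/z)}$. On the circle $|\psi|=1$, and
$\mathcal T(\chi)=\mathcal T(e^{\bar g})\mathcal T(\psi)\mathcal T(e^{-g})$.
The two outer factors have inverses of norm at most $e^{\|g\|_\infty}$. Hence
\[
 1-\mu_1\ge e^{-4\|g\|_\infty}\bigl(1-\|\mathcal H(\psi)\|^2\bigr).
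\]
Let $\delta=10^{-4}$, $\epsilon=10^{-6}$ and
$b=\delta^{-1}(1+|s|)^{1/2}t^{-1/3}$. Then $d\le\delta^2tb^2$ and
$tb^3=\delta^{-3}(1+|s|)^{3/2}$. It suffices to find $g$ with
$\|g\|_\infty\le tb^3$ and $\|\mathcal H(\psi)\|\le\frac12$. If $b\ge1$, take
$g=tz$, for which $\psi=z^n$ and $\mathcal H(\psi)=0$.

If $b<1$, take $g=\epsilon tb^4/(1-e^{-b}z)$. Then
$\|g\|_\infty\le2\epsilon tb^3$, and
\[
 \frac d{d\omega}\log\psi(e^\omega)
 =-d+2t(1-\cosh\omega)+\epsilon tb^2\Theta(\omega),\qquad
 \Theta(\omega)=\frac{b^2}{4\sinh^2\frac{b-\omega}2}
 +\frac{b^2}{4\sinh^2\frac{b+\omega}2}.
\]
We have $|\Theta|\le8$ for $|\re\omega|\le b/2$, and $\Theta(0)\ge\frac32$. By
the Schwarz lemma, $\re\Theta\ge1$ for $|\omega|\le b/64$. Now let
$\omega=-\rho+i\phi$ with $0\le\rho\le\delta b$ and $|\phi|\le\pi$. Treating
$|\phi|\le b/100$ and $|\phi|>b/100$ separately, we find
$\phi^2/5+\epsilon b^2\re\Theta\ge\epsilon b^2$. Also
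$\re2(1-\cosh\omega)\ge\frac25\phi^2-2\delta^2b^2$. As
$3\delta^2\le\epsilon$, it follows that
\[
 \re\frac d{d\omega}\log\psi(e^\omega)\ge\frac{t\phi^2}5 .
\]
Integrating in $\rho$ gives
$|\psi(e^{-\delta b+i\phi})|\le e^{-\delta bt\phi^2/5}$. We compute the
Fourier coefficients on the circle of radius $e^{-\delta b}$ and get
$|\psi_{-m}|\le(\delta bt)^{-1/2}e^{-\delta bm}$. The Hilbert--Schmidt norm
then gives
\[
 \|\mathcal H(\psi)\|^2\le\sum_{m\ge1}m|\psi_{-m}|^2
 \le\frac1{4\delta^3tb^3}\le\frac14 .\qedhere
\]
\end{proof}

\section{Asymptotics of the determinants}\label{sec-det}

We now allow $\sigma$ in \eqref{e-scale} to be complex, with
$|\sigma|\le h^{1/2}$. For a polynomial $q$ let
\begin{equation}
 \sA_s[q]=\frac1{2\pi i}\int_{1+i\R}q(w)\,e^{w^3/3-sw}\,\sR_w\,dw .
\end{equation}
The operator $\sA_s[1]$ has kernel $\Ai(s+u+u')$, so $\sT_s=\sA_s[1]^2$ is a
translate of the operator with kernel $K$ on $L^2(s,\infty)$. We have
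$\partial_s\sA_s[q]=-\sA_s[wq]$. Estimating on the line $\re w=1$, or on
$\re w=\sqrt s$, gives
\begin{equation}\label{e-Abound}
 \|\sA_s[q]\|_1\le Ce^{-s}\quad(s\in\R),\qquad
 \|\sA_s[q]\|_1\le Ce^{-s^{3/2}/2}\quad(s\ge1).
\end{equation}
Let $q_{ml}\in\Q[w,s]$ be the coefficient of $h^{2m}\sigma^l$ in $e^\Psi$.

\begin{lem}\label{lem-H}
For each $M$, for large $N$, and uniformly in $n\in\Z$ and
$|\sigma|\le h^{1/2}$,
\begin{equation}
 \Bigl\|UH_nU^{-1}-\sum_{m+l<M}h^{2m}\sigma^l\sA_s[q_{ml}]\Bigr\|_1
 \le Ch^{M/2}e^{C|s|}.
\end{equation}
\end{lem}

\begin{proof}
On $\Gamma_h$ we have $\|\sR_w\|_1|dw|=\|e_z\|^2|dz|\le dy/2$, and
\begin{equation}\label{e-gauss}
 \re2h^{-3}(\sinh h\zeta-h\zeta)=2h^{-3}(\sinh h\cos hy-h)\le1-4y^2/\pi^2 .
\end{equation}
The term of $\Phi$ containing $\sigma$ is $O(1+|y|)$. So the part
$|y|>h^{-1/4}$ of \eqref{e-cayley} is $O(e^{-s-ch^{-1/2}})$.

On the remaining arc $w=\zeta+O(h^{5/4})$, and
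$|e^{w^3/3-sw}|\le Ce^{2|s|-cy^2}$. Fix $w$ on this arc and regard
\eqref{e-Psi} as an analytic function of two independent variables
$(h^2,\sigma)$. On the polydisc with radii $|2w|^{-5}$ and $|2w|^{-1}$ it is
bounded by $C(1+|s|)$. The actual values satisfy $h^2|w|^5=O(h^{3/4})$ and
$|\sigma w|=O(h^{1/4})$. Cauchy's estimates therefore give
\[
 \Bigl|e^\Psi-\sum_{m+l<M}h^{2m}\sigma^lq_{ml}\Bigr|
 \le Ch^{M/2}|w|^{5M}e^{C|s|},
\]
and we integrate this bound over the arc. Finally, in each term of the sum we
extend the arc by two vertical half-lines, at a cost $O(e^{C|s|-ch^{-1/2}})$,
and deform the contour to $1+i\R$.
\end{proof}

In particular, for $\sigma=0$ the operators $UT_nU^{-1}$ tend to $\sT_{s_0}$
in trace norm as $N\to\infty$ and $s\to s_0$. Hence $0\le\sT_s\le1$, and
Proposition \ref{prop-low} gives
\begin{equation}\label{e-airylow}
 \Pi_r(\sT_s)\le C\exp\bigl(-\tfrac1{12}|s|^3+C|s|^{3/2}\bigr),\qquad s\le0 .
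\end{equation}

We treat parts (a) and (b) of Theorem \ref{thm-loc} together. In case (a), let
$\cP(t)$ be the right side of \eqref{e-cdf}, and let $x=x_k=s$ be the only
variable. In case (b), let $\cP(t)$ be $h^{-k}$ times the right side of
\eqref{e-mass}, and let $x_j=h(n_j+\frac12-2\sqrt N)$. Here we allow
equalities among $n_1\ge\dots\ge n_k$.

\begin{prop}\label{prop-exp}
In each case there are smooth functions $G_{ml}$, independent of $N$, such
that for all $M$ and $B$
\begin{equation}\label{e-exp}
 \cP(t)=\sum_{m+l<M}h^{2m}\sigma^lG_{ml}(x)+O(h^{M/2-2}),
\end{equation}
uniformly for $|\sigma|\le h^{1/2}$ and $I(x)\le B\log N$. All the $G_{ml}$
are $I$-decaying, except that in case (a) $G_{00}=F^{(k)}$, whose derivative
is $I$-decaying. Moreover $G_{0l}=(-2\cD)^lG_{00}/l!$.
\end{prop}

\begin{proof}
We may assume that $M$ is large. In the stated range $|x_j|=o(\log N)$, so
$e^{C|x_j|}=h^{-o(1)}$. Let $\mathcal A$ be the linear span of the families
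$s\mapsto s^i\sA_s[q]\sA_s[\tilde q]$, with $q,\tilde q$ polynomials in $w$.
It is closed under $\partial_s$. Squaring the expansion in Lemma \ref{lem-H},
we see that $UT_nU^{-1}$ has an expansion in the monomials $h^{2m}\sigma^l$,
with coefficients in $\mathcal A$, leading term $\sT_s$, and error
$O(h^{M/2-o(1)})$ in trace norm.

In case (b) the integers $n_j$ and $n_j+1$ correspond to $s=x_j-h/2$ and
$s=x_j+h/2$. Apply Taylor's theorem about $x_j$ to the operators
\[
 \tfrac12U(T_{n_j}+T_{n_j+1})U^{-1},\qquad h^{-1}U(T_{n_j}-T_{n_j+1})U^{-1}.
\]
The odd powers of $h$ cancel. So these operators have expansions of the same
kind, with leading terms $\sT_{x_j}$ and $-\partial\sT_{x_j}$ and with error
$O(h^{M/2-1-o(1)})$.

Insert these expansions in \eqref{e-cdf} or \eqref{e-mass}, and use
\eqref{e-taylor} with $T=\sT_{x_k}$. The increment satisfies
$\|E\|_1=O(h^{1/2-o(1)})$. Lemma \ref{lem-Delta}, with $\Pi_r\le1$, bounds all
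the remainders and gives \eqref{e-exp}.

Each $G_{ml}$ is a finite linear combination of terms
$\Delta(\sT_{x_k};E_1,\dots,E_r)$, where each $E_i$ is a member of
$\mathcal A$ evaluated at one of the variables. Every variable occurs in at
least one $E_i$. The only exception is the term $\det(1-\sT_s)$ of $G_{00}$ in
case (a), and its derivative is of the required form. This class of functions
is closed under differentiation. By Lemma \ref{lem-Delta}, \eqref{e-Abound}
and \eqref{e-airylow}, each such term is at most
\[
 C\exp\Bigl(-I_-(x_k)+C\max(-x_k,0)^{3/2}-\frac12\sum_j\max(x_j,0)^{3/2}\Bigr),
\]
which is $O(e^{-\kappa I})$ for every $\kappa<1$. In case (a) the leading term
is $\sum_{r<k}\Delta(\sT_s;\sT_s^{\times r})/r!=F^{(k)}(s)$. Finally, at $h=0$
we have $\Psi=2\sigma w$, which shifts every variable by $-2\sigma$. This
gives the formula for $G_{0l}$.
\end{proof}

\section{De-Poissonization}\label{sec-depois}

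We recover $\PP_N$ from $\PP^t$ by Cauchy's formula, as in \cite{JS,BOO,Bo1}.
The difficulty is to control the integrand away from the positive real axis.
Long increasing chains of Poisson points stay near the diagonal of the square
(compare \cite{Jo2}). The points in an off-diagonal corner therefore do not
affect the first $k$ rows, while they do randomize the size $|\lambda|$.

\begin{lem}\label{lem-char}
Let $t=\sqrt N$. Uniformly over $|\theta|\le\pi$ and over all events $\Omega$
determined by $\lambda_1,\dots,\lambda_k$,
\begin{equation}
 \bigl|\E^t\bigl(e^{i\theta|\lambda|}1_\Omega\bigr)\bigr|
 \le e^{-cN\theta^2}+Ce^{-c\sqrt N}.
\end{equation}
\end{lem}

\begin{proof}
Realize $\lambda$ as the Robinson--Schensted shape of a Poisson process of
intensity $t^2$ in $[0,1]^2$. By Greene's theorem \cite{Gr},
$\lambda_1+\dots+\lambda_j$ is the largest number of points in a union of $j$
disjoint increasing chains. Each chain in an optimal family has at least
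$\lambda_j$ points, because the other chains together have at most
$\lambda_1+\dots+\lambda_{j-1}$.

Let $\delta=1/100$ and $Q=[0,\delta]\times[1-\delta,1]$. A chain with a point
in $Q$ lies in the union of the strips $[0,\delta]\times[0,1]$ and
$[0,1]\times[1-\delta,1]$. For $l=\lceil t/2\rceil$, the mean number of chains
of $l$ points in one strip is $(\delta t^2)^l/l!^2\le(e/5)^t$. Also
$\PP^t(\lambda_k<t)\le Ce^{-ct}$, by \eqref{e-cdf} with $n=\lceil t\rceil$,
Lemmas \ref{lem-Delta} and \ref{lem-up}, and Proposition \ref{prop-low}. So,
outside an event of probability $Ce^{-ct}$, every chain that meets $Q$ has
fewer than $\lambda_k$ points. In that case no optimal family with $j\le k$
meets $Q$, and the shape $\lambda^\circ$ of the points outside $Q$ has the
same first $k$ rows as $\lambda$.

We may therefore replace $1_\Omega(\lambda)$ by $1_\Omega(\lambda^\circ)$. The
variable $|\lambda|-|\lambda^\circ|$ is Poisson with mean $\delta^2N$ and is
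independent of $\lambda^\circ$. Its characteristic function has modulus
$e^{-\delta^2N(1-\cos\theta)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-loc}(a),(b)]
For an event $\Omega$ as in the lemma,
\[
 \PP_N(\Omega)=\frac{N!\,e^N}{2\pi N^N}\int_{-\pi}^\pi e^{-iN\theta}\,
 \E^{\sqrt N}\bigl(e^{i\theta|\lambda|}1_\Omega\bigr)\,d\theta
 =\int_{-\pi}^\pi\PP^t(\Omega)\big|_{t=\sqrt Ne^{i\theta/2}}\,d\nu(\theta),
\]
where $d\nu=\frac{N!\,e^N}{2\pi N^N}e^{N(e^{i\theta}-1-i\theta)}d\theta$. By
Lemma \ref{lem-char}, the range $|\theta|>h^{5/2}$ contributes $O(e^{-c/h})$.
On the rest of the interval, $\sigma=h^{-2}(e^{i\theta/2}-1)$ satisfies
$|\sigma|\le h^{1/2}$, so Proposition \ref{prop-exp} applies.

We need the moments $\beta_l=\int_{|\theta|\le h^{5/2}}\sigma^l\,d\nu$. Put
$\eta=e^{i\theta}-1$. We have $|d\nu|\le C\sqrt Ne^{-cN\theta^2}d\theta$, so
$\int|\eta|^j|d\nu|=O(N^{-j/2})$. Also
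\[
 \int_{-\pi}^\pi\eta^j\,d\nu=\sum_{r=0}^j(-1)^{j-r}\binom jr
 \frac{N(N-1)\cdots(N-r+1)}{N^r}
\]
is a polynomial in $1/N=h^6$ with integer coefficients. For $j=0,\dots,4$ its
values are $1$, $0$, $-N^{-1}$, $2N^{-2}$ and $3N^{-2}-6N^{-3}$. Now expand
$\sigma=h^{-2}(\sqrt{1+\eta}-1)$ in powers of $\eta$. We find that
$\beta_l=O(h^l)$, and that $\beta_l$ has an asymptotic expansion in powers of
$h^2$ with rational coefficients. Moreover $\beta_0=1$ to all orders, and up
to errors $O(h^6)$,
\begin{equation}\label{e-beta}
 \beta_1=\frac{h^4}8,\qquad\beta_2=-\frac{h^2}4,\qquad
 \beta_4=\frac{3h^4}{16},\qquad\beta_l=0\quad(l=3\text{ or }l\ge5).
\end{equation}

Define $G_m$ by the identity of formal series
\begin{equation}\label{e-Gm}
 \sum_mh^{2m}G_m=\sum_{m,l}h^{2m}\beta_l\,G_{ml}.
\end{equation}
Then $G_0=G_{00}$. For $m\ge1$, $G_m$ is a rational linear combination of the
$G_{m'l}$ with $0<2m'+l\le2m$, so it is $I$-decaying. We set $F_m^{(k)}=G_m$
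in case (a) and $f_m=G_m$ in case (b). Let $\cP_N$ be the left side of
\eqref{e-loc-a} or \eqref{e-loc-b}. Integrating \eqref{e-exp}, taken to a
sufficiently high order, we get for all $M'$ and $B$
\begin{equation}\label{e-window}
 \cP_N=\sum_{m<M'}h^{2m}G_m(x)+O(h^{2M'}),\qquad I(x)\le B\log N .
\end{equation}

Given $M$ and $\kappa$, choose $\kappa'\in(\kappa,1)$, then $B$ with
$(\kappa'-\kappa)B\ge2k+1+M$, and then $M'\ge M+3B$. Suppose first that
$I(x)\le B\log N$. Then $h^{2M'}\le h^{2M}e^{-I(x)}$, and the terms of
\eqref{e-window} with $m\ge M$ are $O(h^{2M}e^{-\kappa I})$. Suppose next that
$I(x)>B\log N$. By Proposition \ref{prop-tail}, $\cP_N$ and each $G_m$ are
separately $O(N^{2k+1}e^{-\kappa'I})$, and hence $O(N^{-M}e^{-\kappa I})$. (In
case (a) we first subtract $1_{s>0}$ from $\cP_N$ and from $G_0$.) This proves
\eqref{e-loc-a} and \eqref{e-loc-b} for large $N$. For bounded $N$ they follow
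directly from Proposition \ref{prop-tail}.

If $n_j=n_{j+1}$ for some $j$, then $\cP(t)=0$ by Lemma \ref{lem-form}.
Integrating \eqref{e-exp} shows that \eqref{e-window} holds at such lattice
points with $0$ on the left. These points become dense in $\partial\cC$ as
$N\to\infty$. By continuity and induction on $m$, every $f_m$ vanishes on
$\partial\cC$.
\end{proof}

\section{The correction terms}\label{sec-corr}

We first compute the first correction to the joint law, and then describe all
the corrections for a single row.

\begin{proof}[Proof of Theorem \ref{thm-loc}(c)]
Take $t=\sqrt N$. For $x=h(a+\frac12-2t)$ and $y=h(b+\frac12-2t)$ put
$K_h(x,y)=h^{-1}S(a,b)$. Writing the Bessel functions in \eqref{e-S} as
contour integrals and summing the geometric series, we get
\[
 K_h(x,y)=\frac1{(2\pi i)^2}\iint
 \frac{h\,e^{V(\zeta)+V(\zeta')-x\zeta-y\zeta'}}{2\sinh(h(\zeta+\zeta')/2)}
 \,d\zeta\,d\zeta',\qquad V(\zeta)=2h^{-3}(\sinh h\zeta-h\zeta).
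\]
Both variables run from $1-i\pi/h$ to $1+i\pi/h$, and the factor
$h/(2\sinh)$ has modulus at most $\frac12$. By \eqref{e-gauss} we may restrict
both imaginary parts to $[-h^{-1/4},h^{-1/4}]$ and expand, using
$V=\zeta^3/3+h^2\zeta^5/60+O(h^4\zeta^7)$. This gives
\[
 K_h=K+h^2K_1+O(h^4e^{-x-y}),\qquad
 K_1=-\tfrac1{60}(\partial_x^5+\partial_y^5)K-\tfrac1{24}\cD^2K .
\]
Let $\tilde K=(x^2\partial_x+y^2\partial_y+x+y)K$. From
$\cD K=-\Ai(x)\Ai(y)$ and $\Ai''(x)=x\Ai(x)$ one finds
\[
 (\partial_x^5+\partial_y^5)K-\cD^2K
 =(x+y)\Ai'(x)\Ai'(y)-(x^2+xy+y^2)\Ai(x)\Ai(y)=\tilde K .
\]
Thus $K_1=-\frac7{120}\cD^2K-\frac1{60}\tilde K$.

Let $\rho_r=\det(K(x_i,x_j))_{i,j\le r}$. The first variation of this
determinant in the direction $\tilde K$ is $\cV\rho_r$. Its first variation in
the direction $\cD^2K$ is $\cD^2\rho_r$, because the second variation in the
rank one direction $\cD K$ is zero. With
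$\mathcal M=-\frac7{120}\cD^2-\frac1{60}\cV$, Hadamard's inequality gives
\[
 \det(K_h(x_i,x_j))_{i,j\le r}=\rho_r+h^2\mathcal M\rho_r
 +O\bigl(h^4C^rr^{r/2}e^{-2\sum x_i}\bigr).
\]
It also bounds the derivatives of $\rho_r$ of any fixed order by
$C^rr^{r/2}e^{-2\sum x_i}$. Being smooth and nonnegative, $\rho_r$ vanishes to
second order wherever two variables coincide.

By inclusion--exclusion,
\[
 \cP(t)=\sum_{r\ge0}\frac{(-h)^r}{r!}
 \sum_{x_{k+1},\dots,x_{k+r}\in x_k+\{h,2h,\dots\}}
 \det(K_h(x_i,x_j))_{i,j\le k+r}.
\]
Let $(x_1,\dots,x_k)$ stay bounded, and replace the sums by integrals over
$(x_k,\infty)$. By the Euler--Maclaurin formula the error is $O(h^4)$ for the
terms $\rho_{k+r}$, which vanish to second order at the endpoint, and $O(h^3)$
for the terms $h^2\mathcal M\rho_{k+r}$. The bounds above make these errors
summable in $r$. The operators $\cD$ and $\cV$ commute with integration over
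$(x_k,\infty)$, because the boundary terms cancel. Hence
$\cP(t)=G+h^2\mathcal MG+O(h^3)$, where
\[
 G=\sum_{r\ge0}\frac{(-1)^r}{r!}\int_{(x_k,\infty)^r}\rho_{k+r}\,
 dx_{k+1}\cdots dx_{k+r}.
\]
This function is the density of $\fa$, and it vanishes to second order on
$\partial\cC$. Since the lattices become dense, comparison with \eqref{e-exp}
at $\sigma=0$ gives $f_0=G_{00}=G$ and $G_{10}=\mathcal Mf_0$. By
\eqref{e-beta}, \eqref{e-Gm} and Proposition \ref{prop-exp},
$f_1=G_{10}-\frac14G_{02}=\mathcal Mf_0-\frac12\cD^2f_0$. This is
\eqref{e-f1}.
\end{proof}

\begin{thm}\label{thm-lin}
There are polynomials $r_{mj}\in\Q[s]$, independent of $k$, such that for all
$m,k\ge1$
\begin{equation}
 F_m^{(k)}=L_mF^{(k)},\qquad L_m=\sum_{j=1}^{2m}r_{mj}(s)\,\partial_s^j .
\end{equation}
The first two operators are
\begin{align}
 L_1&=-\frac{s^2}{60}\partial_s-\frac35\partial_s^2,\label{e-L1}\\
 L_2&=\Bigl(\frac{2s^3}{1575}-\frac{139}{350}\Bigr)\partial_s
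 +\Bigl(\frac{s^4}{7200}-\frac{43s}{350}\Bigr)\partial_s^2
 +\frac{s^2}{100}\partial_s^3+\frac9{50}\partial_s^4 .\label{e-L2}
\end{align}
\end{thm}

For $k=1$, \eqref{e-L1} and \eqref{e-L2} agree with the formulae of
\cite{Bo1}, which were found by a different method. The proof uses loop
equations, also called Virasoro constraints. These are a standard tool for
matrix integrals and Fredholm determinants; see for example \cite{ASvM,Ko}. We
apply them in the contour variable $w$.

\begin{proof}
For a polynomial $q$, the kernel of $\sA_s[q]^2$ is a double contour integral
of $e^{-wu-vu'}/(w+v)$. Applying Andr\'eief's identity to its Fredholm series
gives
\begin{equation}\label{e-gas}
 \det(1-\gamma\sA_s[q]^2)=\sum_{d\ge0}\frac{(-\gamma)^d}{d!^2(2\pi i)^{2d}}
 \Bigl\langle\prod_{i=1}^dq(w_i)q(v_i)\Bigr\rangle_d ,
\end{equation}
where
\[
 \langle Q\rangle_d=\int_{(1+i\R)^{2d}}Q\,
 \det\Bigl(\frac1{w_i+v_j}\Bigr)^2e^{p_3/3-sp_1}\,dw\,dv,\qquad
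 p_a=\sum_{i=1}^d\bigl(w_i^a-(-v_i)^a\bigr).
\]
Note that $p_0=0$, and that the integrands have Gaussian decay.

Take for $q$ the series $e^\Psi$, truncated at a high order in $(h^2,\sigma)$.
Then \eqref{e-gas} is an entire function of $(\gamma,s,h^2,\sigma)$. By the
construction in Proposition \ref{prop-exp}, $G_{ml}$ in case (a) is obtained
from its coefficient of $h^{2m}\sigma^l$ by applying
$\sum_{r<k}\frac1{r!}(-\partial_\gamma)^r$ at $\gamma=1$. Since $\Psi$ is odd
in $w$, the coefficient of $h^{2m}\sigma^l$ in $\prod_iq(w_i)q(v_i)$ equals
the corresponding coefficient $Q_{ml}$ of $e^{\hat\Psi}$, where $\hat\Psi$ is
\eqref{e-Psi} with each $w^a$ replaced by $p_a$. The polynomial
$Q_{ml}\in\Q[s,p_1,p_2,\dots]$ does not depend on $d$.

Write $Q\equiv Q'$ if $\langle Q\rangle_d=\langle Q'\rangle_d$ for all $d$. We
claim that for every polynomial $Q$ in the $p_a$ and every $j\ge-1$,
\begin{equation}\label{e-loop}
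 p_{j+3}\,Q\equiv s\,p_{j+1}Q-\sum_{\substack{a+b=j\\a,b\ge1}}p_ap_b\,Q
 -\sum_{a\ge1}a\,p_{a+j}\frac{\partial Q}{\partial p_a}.
\end{equation}
Put $z_i=-v_i$. By Cauchy's determinant formula the weight in
$\langle\cdot\rangle_d$ is
\[
 W=e^{p_3/3-sp_1}\prod_{i<i'}(w_i-w_{i'})^2(z_i-z_{i'})^2
 \prod_{i,i'}(w_i-z_{i'})^{-2}.
\]
The integral of
$\sum_i\bigl[\partial_{w_i}(w_i^{j+1}QW)+\partial_{z_i}(z_i^{j+1}QW)\bigr]$ is
zero. The vector field
$\sum_i(w_i^{j+1}\partial_{w_i}+z_i^{j+1}\partial_{z_i})$ sends $p_a$ to
$ap_{a+j}$, which accounts for the derivatives of $Q$ and of the exponential.
The remaining terms are $QW$ times
\[
 \sum_{\substack{a+b=j\\a,b\ge0}}\ \sum_{i,i'}
 \bigl(w_i^aw_{i'}^b+z_i^az_{i'}^b-2w_i^az_{i'}^b\bigr)
 =\sum_{\substack{a+b=j\\a,b\ge0}}p_ap_b .
\]
Since $p_0=0$, this proves \eqref{e-loop}.

Give $p_a$ the degree $a$ and the height $(a+3)/4$, give $s$ degree and height
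zero, and extend both additively to monomials. Every nonzero monomial on the
right of \eqref{e-loop} has smaller degree than the left side, has no greater
height, and contains some $p_a$. By induction on the degree, a nonconstant
monomial in the $p_a$ of height at most $H$ is equivalent to a
$\Z[s]$-combination of the powers $p_1^j$ with $1\le j\le H$.

In $\hat\Psi$ the coefficient of $h^{2m}\sigma^l$ has height at most $2m+l$,
by inspection of \eqref{e-Psi}. So the same is true of $Q_{ml}$. Also
$\langle p_1^j\rangle_d=(-\partial_s)^j\langle1\rangle_d$. Hence for
$(m,l)\ne(0,0)$ we have
$\langle Q_{ml}\rangle_d=L_{ml}\langle1\rangle_d$, where
$L_{ml}\in\Q[s,\partial_s]$ has order at most $2m+l$, has no term of order
zero, and does not depend on $d$. By \eqref{e-gas}, the coefficient of
$h^{2m}\sigma^l$ in the determinant is $L_{ml}\det(1-\gamma\sT_s)$. Thus
$G_{ml}=L_{ml}F^{(k)}$ for all $k$, and \eqref{e-Gm} gives the first
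assertion.

To find $L_1$ and $L_2$, put $p=p_1$ and
\[
 Z_1=\frac{p_5}{10}-\frac{sp_3}{12},\qquad Z_2=\frac{3p_7}{112}-\frac{sp_5}{80}.
\]
Replace $\sigma^l$ by $\beta_l$ in $e^{\hat\Psi}$, using \eqref{e-beta}. The
coefficients of $h^2$ and $h^4$ are
\[
 Z_1-\frac{p^2}2,\qquad
 Z_2+\frac{Z_1^2}2-\frac{p^2Z_1}2-\frac{pp_3}4+\frac p4+\frac{p^4}8 .
\]
We reduce them by the following instances of \eqref{e-loop}:
\begin{gather*}
 p_3p^j\equiv sp^{j+1}-jp^j,\qquad
 p_5p^j\equiv sp_3p^j-p^{j+2}-jp_3p^{j-1},\qquad p_2^2\equiv-2p,\\
 p_3^2\equiv spp_3-3p_3,\qquad p_3p_5\equiv spp_5-5p_5,\\
 p_7\equiv sp_5-2pp_3-p_2^2,\qquad p_5^2\equiv sp_3p_5-p^2p_5-5p_7 .
\end{gather*}
Replacing $s^ip^j$ by $s^i(-\partial_s)^j$ in the results gives \eqref{e-L1}
and \eqref{e-L2}.
\end{proof}

\begin{cor}
For each integer $b\ge1$ there are polynomials $\pi_{bm}\in\Q[s]$, independent
of $k$, such that
$\E_N(X_k^b)\sim\sum_{m\ge0}N^{-m/3}\,\E\,\pi_{bm}(\fa_k)$. In particular,
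\eqref{e-mean} holds.
\end{cor}

\begin{proof}
Write $\PP_N(X_k=x)$ as the difference of \eqref{e-loc-a} at $s=x+h/2$ and
$s=x-h/2$, multiply by $x^b$, and sum over the lattice. By Poisson summation
each sum may be replaced by $h^{-1}$ times the integral, with an error smaller
than any power of $h$. With $L_0=1$ this gives
\[
 \E_N(X_k^b)\sim\sum_{m\ge0}h^{2m}\int_\R
 \frac{(s+h/2)^{b+1}-(s-h/2)^{b+1}}{(b+1)h}\,\bigl(L_mF^{(k)}\bigr)'(s)\,ds .
\]
The fraction belongs to $\Q[s,h^2]$. For $m\ge1$ the operator $L_m$ has no
term of order zero. Integration by parts therefore turns each coefficient into
the integral of a rational polynomial against $dF^{(k)}$. For $b=1$,
\eqref{e-L1} and \eqref{e-L2} give $\pi_{10}=s$, $\pi_{11}=s^2/60$ and
$\pi_{12}=89/350-s^3/1400$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASvM} M. Adler, T. Shiota and P. van Moerbeke, Random matrices, vertex
operators and the Virasoro algebra, \emph{Phys. Lett. A} 208 (1995).

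\bibitem{BBD} J. Baik, R. Buckingham and J. DiFranco, Asymptotics of
Tracy--Widom distributions and the total integral of a Painlev\'e II function,
\emph{Comm. Math. Phys.} 280 (2008).

\bibitem{BDJ} J. Baik, P. Deift and K. Johansson, On the distribution of the
length of the longest increasing subsequence of random permutations,
\emph{J. Amer. Math. Soc.} 12 (1999).

\bibitem{BDJ2} J. Baik, P. Deift and K. Johansson, On the distribution of the
length of the second row of a Young diagram under Plancherel measure,
\emph{Geom. Funct. Anal.} 10 (2000).

\bibitem{BDR} J. Baik, P. Deift and E. M. Rains, A Fredholm determinant
identity and the convergence of moments for random Young tableaux,
\emph{Comm. Math. Phys.} 223 (2001); arXiv:math/0012117.

\bibitem{BJ} J. Baik and R. Jenkins, Limiting distribution of maximal crossing
and nesting of Poissonized random matchings, \emph{Ann. Probab.} 41 (2013).

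\bibitem{Bo1} F. Bornemann, Asymptotic expansions relating to the distribution
of the length of longest increasing subsequences, arXiv:2301.02022.

\bibitem{Bo2} F. Bornemann, Asymptotic expansions of Gaussian and Laguerre
ensembles at the soft edge III: generating functions, arXiv:2506.18673.

\bibitem{BOO} A. Borodin, A. Okounkov and G. Olshanski, Asymptotics of
Plancherel measures for symmetric groups, \emph{J. Amer. Math. Soc.} 13 (2000).

\bibitem{Bot} A. B\"ottcher, On the determinant formulas by Borodin, Okounkov,
Baik, Deift and Rains, \emph{Oper. Theory Adv. Appl.} 135 (2002).

\bibitem{FM} P. J. Forrester and A. Mays, Finite size corrections relating to
distributions of the length of longest increasing subsequences,
arXiv:2205.05257.

\bibitem{Ge} I. M. Gessel, Symmetric functions and P-recursiveness,
\emph{J. Combin. Theory Ser. A} 53 (1990).

\bibitem{Gr} C. Greene, An extension of Schensted's theorem,
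\emph{Adv. Math.} 14 (1974).

\bibitem{JS} P. Jacquet and W. Szpankowski, Analytical depoissonization and
its applications, \emph{Theoret. Comput. Sci.} 201 (1998).

\bibitem{Jo2} K. Johansson, Transversal fluctuations for increasing
subsequences on the plane, \emph{Probab. Theory Related Fields} 116 (2000).

\bibitem{Jo} K. Johansson, Discrete orthogonal polynomial ensembles and the
Plancherel measure, \emph{Ann. of Math.} 153 (2001).

\bibitem{Ko} I. K. Kostov, Solvable statistical models on a random lattice,
\emph{Nuclear Phys. B Proc. Suppl.} 45A (1996).

\bibitem{LMZ} J. Liu, Q. Mao and L. Zhang, Edgeworth expansions of extreme
eigenvalue distributions for random unitary ensembles, arXiv:2609.39169.

\bibitem{LMR} M. L\"owe, F. Merkl and S. Rolles, Moderate deviations for
longest increasing subsequences: the lower tail,
\emph{J. Theoret. Probab.} 15 (2002).

\bibitem{Ok} A. Okounkov, Random matrices and random permutations,
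\emph{Internat. Math. Res. Notices} (2000).

\bibitem{Pe} V. V. Peller, \emph{Hankel Operators and Their Applications},
Springer, 2003.

\bibitem{Si} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle,
Part 1}, Amer. Math. Soc., 2005.

\bibitem{TW} C. A. Tracy and H. Widom, Level-spacing distributions and the
Airy kernel, \emph{Comm. Math. Phys.} 159 (1994).

\bibitem{Wi} H. Widom, On convergence of moments for random Young tableaux and
a random growth model, arXiv:math/0108008.

\bibitem{Xi} E. X. W. Xia, On Chen's conjecture for the log-concavity of the
longest increasing subsequence distribution, arXiv:2610.18235.

\bibitem{YZ} L. Yao and L. Zhang, Asymptotic expansion of the hard-to-soft
edge transition, preprint, 2023.

\end{thebibliography}

\end{document}
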